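\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rel}{\looparrowright}
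\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the ideal lattices of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{C*-algebras, ideal lattices, primitive ideal spaces, locally compact frames, distributive semilattices, stably compact spaces, continuous domains, infinitary logic}
\subjclass[2020]{Primary: 46L05. Secondary: 06B35, 06D22, 54D45, 03C75}

\begin{document}

\begin{abstract}
The closed ideals of a C*-algebra form a distributive continuous lattice, that is, the topology of a locally compact sober space. Gelfand duality produces every locally compact Hausdorff space in this way.

This leads to the inverse problem in its unrestricted form: does every locally compact sober space come from a C*-algebra?

We show that the answer is no. The counterexample has a base of $\aleph_2$ compact open sets, and no space with a smaller base of compact open sets is a counterexample. Moreover, no additional axioms on compact open sets, even in the infinitary languages $\mathcal{L}_{\infty\lambda}$, single out the spaces that occur.

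In the other direction, every stably locally compact space and every continuous domain, of any size, is the primitive ideal space of a nuclear C*-algebra. The counterexample can be phrased in terms of the two-sorted view of compactness and openness of Abbadini and Jung.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A C*-algebra $A$ comes with a topological space, its primitive ideal space $\Prim(A)$, whose open sets correspond to the closed two-sided ideals of $A$. The lattice $\Id(A)$ of these ideals is distributive and continuous; in other words, it is a locally compact frame \cite[Secs.~3.2--3.3]{Dix}. Locally compact frames are exactly the topologies of locally compact sober spaces \cite[Sec.~V-5]{GHK}. The \emph{inverse problem} asks which of them occur.

\begin{definition*}
A lattice is \emph{realizable} if it is isomorphic to $\Id(A)$ for some C*-algebra $A$.
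\end{definition*}

The known results point in one direction. Commutative algebras realize the topologies of all locally compact Hausdorff spaces. Approximately finite-dimensional (AF) algebras realize those of all sober spaces with a countable base of compact open sets \cite{BE}. Ioffe and Kirchberg realize those of all second countable locally compact sober spaces that are coherent \cite[Cor.~1.2]{Kir11}. To our knowledge, no obstruction beyond distributivity and continuity has been found, and so the following question remained:
\begin{equation*}\tag{Q}\label{eq:Q}
\text{Is every locally compact frame realizable?}
\end{equation*}
In this paper we settle it.

Our counterexample has parallels in the work of Abbadini and Jung \cite{AJ}. They describe a space by two sorts of sets, the compact ones and the open ones, and by the inclusions between them. Three features of their theory have counterparts here: compact sets need not be closed under finite intersections, morphisms are relations rather than functions, and distributivity alone guarantees that there are enough points. One can therefore build a space by gluing finite sets along relations, checking only that a compact set covered by two open sets splits accordingly.

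A C*-algebra has more than this. Each of its elements gives a family of compact sets and a family of open sets, namely the non-strict and the strict superlevel sets of its norm function. A splitting is witnessed by a decomposition $b = b' + b''$, and \emph{witnesses of different splittings can be subtracted}. We glue finite sets along relations so that, however the witnesses are chosen, three of their differences violate the triangle inequality.

The symmetry between the two sorts in \cite{AJ} extends two classical self-dualities: de Groot's for stably compact spaces and Lawson's for continuous domains. In these two classes we find no obstruction at all.

We prove the following.
\begin{itemize}
\item The answer to \eqref{eq:Q} is negative. There is a compact sober space with a base of $\aleph_2$ compact open sets whose topology is not realizable (Theorem~\ref{t:main}).
\item The failure cannot be repaired by adding axioms. For no cardinal $\lambda$ is realizability expressible by $\mathcal{L}_{\infty\lambda}$-sentences about compact open sets (Theorem~\ref{t:no-axioms}).
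\item Among spaces with a base of compact open sets, $\aleph_2$ is optimal (Theorem~\ref{t:aleph1}). Consequently, there is an explicit lattice that is realizable if and only if the continuum hypothesis holds (Corollary~\ref{c:CH}).
\item Every stably locally compact space and every continuous domain is the primitive ideal space of a nuclear C*-algebra (Theorems~\ref{t:stably} and~\ref{t:domains}).
\end{itemize}

\subsection*{Literature comparison}

Most work on the inverse problem concerns separable algebras. Harnisch and Kirchberg \cite{HK}, using \cite{KR}, characterize the primitive ideal spaces of separable nuclear C*-algebras by the existence of certain maps from locally compact Polish spaces. They also pose the second countable version of \eqref{eq:Q}, which is not the subject of this paper. Our positive results follow their plan of covering the space by a locally compact Hausdorff one and forming a Pimsner algebra. We replace their selection arguments, which depend on countability, by explicit maps. The closest earlier result is that of Ioffe and Kirchberg mentioned above; it yields separable algebras, while Theorem~\ref{t:stably} removes the countability assumption. In ring theory, a zero-dimensional analogue of Theorem~\ref{t:stably} is due to R\r{u}\v{z}i\v{c}ka \cite{Ruz}.

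Our negative results owe much to the work on congruence lattices begun by Wehrung \cite{Weh98}. R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW} found a distributive algebraic lattice with $\aleph_2$ compact elements that is not the congruence lattice of any congruence-permutable algebra, and hence not the lattice of \emph{all} ideals of a ring. From this work we take the idea of playing a triangle inequality against the combinatorics of $\aleph_2$, which goes back to Sierpi\'nski and Kuratowski \cite{Kur}. Our semilattices are in the spirit of the non-liftable cubes of \cite{TW} and the condensates of \cite{GW}. Theorem~\ref{t:no-axioms} is modelled on \cite{Weh21}, where non-axiomatizability is proved for, among other things, finitely generated ideals of rings and the nonstable K-theory of C*-algebras of real rank zero.

Those theorems do not cover closed ideals of general C*-algebras, because a closed ideal with one generator need not be a compact element of $\Id(A)$. For example, $C[0,1]$ has only two compact ideals. We therefore work with norm functions, whose topological properties were studied in \cite{Kir06}, and with two thresholds at a time.

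\section{Ideal lattices and witnesses of splittings}

Ideals of C*-algebras are always closed and two-sided. We recall that the sum of two ideals is closed, and so is their join in $\Id(A)$. We write $\Op(X)$ for the frame of open subsets of a space $X$, and $\ll$ for the way-below relation. Compactness does not include the Hausdorff property.

\begin{definition}[Distributive semilattice]
A \emph{semilattice} is a poset with all finite joins, including a least element. It is \emph{distributive} if, whenever $U \leq U_1 \vee U_2$, there are $V_1 \leq U_1$ and $V_2 \leq U_2$ with $U = V_1 \vee V_2$.
\end{definition}

We let $\Idl(\K)$ denote the lattice of ideals (directed downsets) of a semilattice $\K$. It is algebraic, and its compact elements are the principal ideals.

\begin{remark}[Distributivity gives the space]\label{r:space}
The lattice $\Idl(\K)$ is distributive if and only if $\K$ is. In this case it is the topology of a sober space whose compact open sets form a base and, ordered by inclusion, a copy of $\K$. Every sober space with a base of compact open sets arises in this way. This is classical \cite[Sec.~II.5]{Gra}, and it is an instance of the equivalence between distributivity and spatiality in \cite[Secs.~4 and~6]{AJ}. Thanks to it, we never have to list the points of our counterexample.
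\end{remark}

The next lemma contains everything about C*-algebras that the counterexample needs.

\begin{lemma}[Realizable $\Rightarrow$ splittings have witnesses]\label{l:witness}
Let $\K$ be a family of subsets of a set $Z$ that contains $\varnothing$ and $Z$ and is closed under binary unions. Let $A$ be a C*-algebra with $\Id(A) \cong \Idl(\K)$. There are nonzero seminorms $\norm{\cdot}_z$ on $A$, for $z \in Z$, with the following properties.
\begin{enumerate}[label=\textup{(N\arabic*)}, ref=N\arabic*]
\item\label{i:interp} \textup{(Interpolation)} For all $a \in A$ and $0 \leq s < t$ there is $U \in \K$ with
\[
\{z \mid \norm{a}_z > t\} \subseteq U \subseteq \{z \mid \norm{a}_z > s\}.
\]
\item\label{i:split} \textup{(Splitting)} If $U, V \in \K$ and $U \cup V = Z$, then every $b \in A$ is a sum $b' + b''$ with $\norm{b'}_z = 0$ for all $z \notin U$ and $\norm{b''}_z = 0$ for all $z \notin V$.
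\end{enumerate}
\end{lemma}

\begin{proof}
For $U \in \K$, let $I_U$ be the ideal of $A$ corresponding to the principal ideal of $U$. For $z \in Z$, let $J_z$ be the ideal of $A$ corresponding to $\{U \in \K \mid z \notin U\}$. Then $I_U \subseteq J_z$ if and only if $z \notin U$. In particular $J_z \neq I_Z = A$, and so $\norm{a}_z \coloneqq \norm{a + J_z}$ is a nonzero seminorm.

\eqref{i:interp}. For $r \geq 0$, let $I(r)$ be the ideal generated by $((a^*a)^{1/2} - r)_+$. By functional calculus, for every ideal $J$,
\[
I(r) \subseteq J \iff \norm{a + J} \leq r.
\]
If $J$ is the closure of a directed union of ideals $J_i$, then $\norm{a + J} = \inf_i \norm{a + J_i}$. Hence $I(t) \ll I(s)$. Since $I(s)$ is the directed join of the ideals $I_U$ below it, there is $U \in \K$ with $I(t) \subseteq I_U \subseteq I(s)$. If $\norm{a}_z > t$, then $I(t) \nsubseteq J_z$, and so $z \in U$. If $z \in U$, then $I(s) \nsubseteq J_z$, and so $\norm{a}_z > s$.

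\eqref{i:split}. We have $A = I_{U \cup V} = I_U + I_V$. Take $b' \in I_U$ and $b'' \in I_V$.
\end{proof}

\section{\texorpdfstring{Distributive $\not\Rightarrow$ realizable}{Distributive does not imply realizable}}\label{s:negative}

Throughout this section $\lambda$ is an infinite regular cardinal, and a set is \emph{small} if it has fewer than $\lambda$ elements. For the answer to \eqref{eq:Q} it is enough to take $\lambda = \aleph_0$, so that small means finite.

\subsection{Semilattices from relations}

Let $\Omega = (\Omega_0, \Omega_1, \Omega_2)$ be a triple of pairwise disjoint sets, each of cardinality at least $\lambda$, and let $*$ be a further symbol.

\begin{notation}[$Z$, $\partial Z$, $\rho_S$]
We set
\[
Z \coloneqq \prod_{i=0}^{2} (\Omega_i \cup \{*\}), \qquad Z^\circ \coloneqq \Omega_0 \times \Omega_1 \times \Omega_2, \qquad \partial Z \coloneqq Z \setminus Z^\circ, \qquad o \coloneqq (*,*,*).
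\]
For a small set $S \subseteq \Omega_0 \cup \Omega_1 \cup \Omega_2$, the map $\rho_S \colon Z \to Z$ replaces by $*$ each coordinate that is not in $S$. Its image is denoted by $Z_S$.
\end{notation}

To each $c \in \partial Z$ we assign a nonempty subset $\Phi(c)$ of $\partial Z$ by
\begin{align*}
\Phi(x, y, *) &\coloneqq \{(x,y,*),\ o\},\\
\Phi(*, y, z) &\coloneqq \{(*,y,z),\ o\},\\
\Phi(x, *, z) &\coloneqq \{(x,*,*),\ (*,*,z)\},
\end{align*}
where $x$, $y$ and $z$ are allowed to be $*$. If two of the formulas apply to $c$, then at most one coordinate of $c$ differs from $*$, and both give $\{c, o\}$. Each formula commutes with $\rho_S$, and so
\begin{equation}\label{eq:commute}
\Phi(\rho_S(c)) = \rho_S[\Phi(c)].
\end{equation}
Informally, $\Phi$ keeps the first two coordinates together, keeps the last two together, and separates the first from the last. These three requirements will turn out to be incompatible.

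\begin{definition}[$R_S$, $\K(\Omega)$]
For $S$ small, the relation $R_S \colon Z \rel Z_S$ is given by
\[
R_S[z] \coloneqq
\begin{cases}
\Phi(\rho_S(z)) & \text{if } z \in Z^\circ \setminus Z_S,\\
\{\rho_S(z)\} & \text{otherwise.}
\end{cases}
\]
For $T \subseteq Z_S$ we write $R_S^{-1}[T] \coloneqq \{z \in Z \mid R_S[z] \cap T \neq \varnothing\}$. We set
\[
\K_S \coloneqq \{R_S^{-1}[T] \mid T \subseteq Z_S\}, \qquad \K(\Omega) \coloneqq \bigcup_{S \text{ small}} \K_S.
\]
\end{definition}

Since $R_S$ is not a function, $R_S^{-1}[-]$ preserves unions but need not preserve intersections. It is the forward image along the converse relation, which is how morphisms act on compact sets in \cite[Sec.~5]{AJ}.

\begin{lemma}[$\K(\Omega)$ is a directed union of power sets]\label{l:union}
Let $S \subseteq S'$ be small.
\begin{enumerate}
\item\label{i:power} The family $\K_S$ contains $\varnothing$ and $Z$ and is closed under unions, and $U \mapsto U \cap Z_S$ is an order-isomorphism from $\K_S$ to the power set of $Z_S$. For all $U \in \K_S$ and $z \in Z$,
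\begin{equation}\label{eq:member}
z \in U \iff R_S[z] \cap U \neq \varnothing.
\end{equation}
\item\label{i:incl} $\K_S \subseteq \K_{S'}$.
\item\label{i:distr} $\K(\Omega)$ is a distributive semilattice, with unions as finite joins.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{i:power}. Each $R_S[z]$ is a nonempty subset of $Z_S$, and $R_S[z] = \{z\}$ for $z \in Z_S$. Hence $R_S^{-1}[Z_S] = Z$ and $R_S^{-1}[T] \cap Z_S = T$. Since $R_S^{-1}[-]$ preserves unions, all the claims follow.

\eqref{i:incl}. We check that $R_S[R_{S'}[z]] = R_S[z]$ for every $z \in Z$. For $z \in \partial Z$, this is the identity $\rho_S \circ \rho_{S'} = \rho_S$. For $z \in Z_{S'}$, it holds because $R_{S'}[z] = \{z\}$. For $z \in Z^\circ \setminus Z_{S'}$, by \eqref{eq:commute},
\[
R_S[R_{S'}[z]] = \rho_S[\Phi(\rho_{S'}(z))] = \Phi(\rho_S(z)) = R_S[z].
\]
Therefore $R_S^{-1}[T] = R_{S'}^{-1}\bigl[R_S^{-1}[T] \cap Z_{S'}\bigr]$ belongs to $\K_{S'}$.

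\eqref{i:distr}. By \eqref{i:incl}, any three elements lie in a single $\K_S$, which is distributive by \eqref{i:power}.
\end{proof}

\subsection{\texorpdfstring{Three different sizes $\Rightarrow$ not realizable}{Three different sizes: not realizable}}

\begin{proposition}[The obstruction]\label{p:obstruction}
If $|\Omega_1| \geq \lambda^+$ and $|\Omega_2| \geq \lambda^{++}$, then $\Idl(\K(\Omega))$ is not realizable.
\end{proposition}

\begin{proof}
Suppose that $A$ realizes it, and take seminorms as in Lemma~\ref{l:witness}. The letters $\alpha$, $\beta$, $\gamma$ range over $\Omega_0$, $\Omega_1$, $\Omega_2$, respectively, and ``almost all'' means ``all outside a small set''.

Fix $b \in A$ with $\norm{b}_o > 4$. Call $\alpha$ \emph{good} if $\norm{b}_{(\alpha,*,*)} > 3$. By \eqref{i:interp}, there are a small $S$ and $U \in \K_S$ with $o \in U \subseteq \{z \mid \norm{b}_z > 3\}$. For $\alpha \notin S$ we have $R_S[(\alpha,*,*)] = \{o\}$, and so $(\alpha,*,*) \in U$ by \eqref{eq:member}. Thus almost all $\alpha$ are good.

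Let $\xi \in \Omega_0 \cup \Omega_1 \cup \Omega_2$. The set $Z_{\{\xi\}}$ consists of $o$ and one other point $e$. The sets $R_{\{\xi\}}^{-1}[\{e\}]$ and $R_{\{\xi\}}^{-1}[\{o\}]$ cover $Z$. A point of $\partial Z$ lies in exactly one of them, and it lies in the first one precisely when $\xi$ is among its coordinates. So, by \eqref{i:split}, there is $b_\xi \in A$ such that, for all $c \in \partial Z$,
\begin{equation}\label{eq:witness}
\norm{b_\xi - b}_c = 0 \ \text{ if $\xi$ is a coordinate of $c$}, \qquad \norm{b_\xi}_c = 0 \ \text{ otherwise}.
\end{equation}
We claim the following.
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{i:a} Given $\alpha$ and $\beta$, we have $\norm{b_\alpha - b_\beta}_{(\alpha,\beta,\gamma)} \leq 1$ for almost all $\gamma$.
\item\label{i:b} Given $\beta$ and $\gamma$, we have $\norm{b_\beta - b_\gamma}_{(\alpha,\beta,\gamma)} \leq 1$ for almost all $\alpha$.
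\item\label{i:c} Given $\gamma$ and a good $\alpha$, we have $\norm{b_\alpha - b_\gamma}_{(\alpha,\beta,\gamma)} > 2$ for almost all $\beta$.
\end{enumerate}

\eqref{i:a}. Apply \eqref{i:interp} to $b_\alpha - b_\beta$ with $s = 0$ and $t = 1$. The resulting set $U$ belongs to $\K_S$ for some small $S$ containing $\alpha$ and $\beta$. By \eqref{eq:witness}, the element $b_\alpha - b_\beta$ has seminorm $0$ at $(\alpha,\beta,*)$ and at $o$, and so neither point is in $U$. For $\gamma \notin S$, these two points make up $R_S[(\alpha,\beta,\gamma)]$. Hence $(\alpha,\beta,\gamma) \notin U$ by \eqref{eq:member}, which gives the inequality.

\eqref{i:b}. This is symmetric to \eqref{i:a}.

\eqref{i:c}. Apply \eqref{i:interp} to $b_\alpha - b_\gamma$ with $s = 2$ and $t = 3$. The resulting set $U$ belongs to $\K_S$ for some small $S$ containing $\alpha$ and $\gamma$. By \eqref{eq:witness}, $\norm{b_\alpha - b_\gamma}_{(\alpha,*,*)} = \norm{b}_{(\alpha,*,*)} > 3$, and so $(\alpha,*,*) \in U$. For $\beta \notin S$, this point belongs to $\Phi(\alpha,*,\gamma) = R_S[(\alpha,\beta,\gamma)]$. Hence $(\alpha,\beta,\gamma) \in U$ by \eqref{eq:member}, which gives the inequality.

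We now find one triple satisfying all three inequalities. Fix a set $\Omega_0' \subseteq \Omega_0$ of $\lambda$ good elements, and a set $\Omega_1' \subseteq \Omega_1$ of cardinality $\lambda^+$. As $(\alpha,\beta)$ ranges over $\Omega_0' \times \Omega_1'$, the exceptional sets in \eqref{i:a} contain at most $\lambda^+$ elements in total; choose $\gamma \in \Omega_2$ outside them. For this $\gamma$, as $\alpha$ ranges over $\Omega_0'$, the exceptional sets in \eqref{i:c} contain at most $\lambda$ elements in total; choose $\beta \in \Omega_1'$ outside them. Finally, choose $\alpha \in \Omega_0'$ outside the exceptional set in \eqref{i:b} for $(\beta,\gamma)$. At $z = (\alpha,\beta,\gamma)$ we obtain
\[
2 < \norm{b_\alpha - b_\gamma}_z \leq \norm{b_\alpha - b_\beta}_z + \norm{b_\beta - b_\gamma}_z \leq 2,
\]
a contradiction.
\end{proof}

We can now answer \eqref{eq:Q}.

\begin{theorem}[Locally compact frame $\not\Rightarrow$ realizable]\label{t:main}
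There is a distributive algebraic lattice with $\aleph_2$ compact elements that is not the ideal lattice of any C*-algebra. It is the topology of a compact sober space with a base of $\aleph_2$ compact open sets. This space is neither the primitive ideal space nor the prime ideal space of any C*-algebra.
\end{theorem}

\begin{proof}
Take $\lambda = \aleph_0$ and $|\Omega_i| = \aleph_i$. Each $\K_S$ is finite, and the families $\K_{\{\xi\}}$ are pairwise distinct, so $|\K(\Omega)| = \aleph_2$. The semilattice $\K(\Omega)$ is distributive and has a largest element by Lemma~\ref{l:union}. Now apply Proposition~\ref{p:obstruction} and Remark~\ref{r:space}. For the last sentence, recall that both spaces attached to a C*-algebra $A$ have topology $\Id(A)$.
\end{proof}

\subsection{\texorpdfstring{Three copies of $\lambda$ $\Rightarrow$ realizable}{Three copies of lambda: realizable}}

When the three sets are as small as possible, the same construction is realized by a very simple algebra. A C*-algebra is \emph{$2$-subhomogeneous} if its irreducible representations have dimension at most $2$. This holds for every C*-algebra of bounded $M_2(\mathbb{C})$-valued functions on a set.

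\begin{proposition}[A realizable twin]\label{p:twin}
If $|\Omega_0| = |\Omega_1| = |\Omega_2| = \lambda$, then $\Idl(\K(\Omega))$ is the ideal lattice of a unital $2$-subhomogeneous C*-algebra.
\end{proposition}

\begin{proof}
Label each $\Omega_i$ bijectively by the ordinals below $\lambda$. For $\kappa < \lambda$, the subscript $\kappa$ stands for the small set of elements with label below $\kappa$. By regularity, $\K(\Omega) = \bigcup_{\kappa < \lambda} \K_\kappa$.

For $z \in Z^\circ$, choose a coordinate with the largest label and replace it by $*$. Call the result $r(z)$, and write $\Phi(r(z)) = \{u(z), v(z)\}$. If $z \notin Z_\kappa$, the chosen label is at least $\kappa$, and so $\rho_\kappa(r(z)) = \rho_\kappa(z)$. Thus, by \eqref{eq:commute},
\begin{equation}\label{eq:uv}
R_\kappa[z] = \{\rho_\kappa(u(z)), \rho_\kappa(v(z))\} \qquad \text{for } z \in Z^\circ \setminus Z_\kappa.
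\end{equation}
Let $A_\kappa$ be the C*-algebra of bounded functions $a \colon Z \to M_2(\mathbb{C})$ such that
\begin{enumerate}
\item for $c \in \partial Z$, the matrix $a(c)$ is a scalar and equals $a(\rho_\kappa(c))$;
\item for $z \in Z^\circ \setminus Z_\kappa$, the matrix $a(z)$ is diagonal, with the scalars $a(u(z))$ and $a(v(z))$ as its entries.
\end{enumerate}
These algebras are unital and increase with $\kappa$. Let $A$ be the closure of their union.

Restriction to $Z_\kappa$ is an isomorphism
\[
A_\kappa \cong \ell^\infty(\partial Z \cap Z_\kappa) \oplus \ell^\infty(Z^\circ \cap Z_\kappa, M_2(\mathbb{C})).
\]
Write $\supp(a) \coloneqq \{z \in Z \mid a(z) \neq 0\}$. By \eqref{eq:uv}, $\supp(a) = R_\kappa^{-1}[\supp(a) \cap Z_\kappa]$ for $a \in A_\kappa$. Hence the supports of the projections of $A_\kappa$ are exactly the members of $\K_\kappa$. Moreover, a projection of $A_\kappa$ generates the same ideal as the central projection of $A_\kappa$ with the same support; this follows from the identity $\sum_{i,j} e_{ij} p e_{ji} = \mathrm{Tr}(p) 1$ in $M_2(\mathbb{C})$.

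So, for $U \in \K(\Omega)$, all projections in $\bigcup_\kappa A_\kappa$ with support $U$ generate the same ideal $I_U$ of $A$, and $I_{U \cup V} = I_U + I_V$. Consider the order-preserving map
\[
\Idl(\K(\Omega)) \longrightarrow \Id(A), \qquad \J \longmapsto I_{\J} \coloneqq \overline{\textstyle\bigcup_{U \in \J} I_U}.
\]
It is surjective. Indeed, every ideal $J$ is the closure of $\bigcup_\kappa (J \cap A_\kappa)$, and each $J \cap A_\kappa$ is generated by projections because $A_\kappa$ is isomorphic to a von Neumann algebra. Hence $J = I_{\J}$ for $\J = \{U \mid I_U \subseteq J\}$.

It also reflects the order. Suppose $I_U \subseteq I_{\J}$. A projection generating $I_U$, with support $U$, is then at distance less than $1$ from an element of $I_V$ for some $V \in \J$. This element vanishes outside $V$. Hence $U \subseteq V$, and so $U \in \J$.
\end{proof}

\subsection{Realizability has no axiomatization}

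We recall that the language $\mathcal{L}_{\infty\lambda}$ allows conjunctions and disjunctions of arbitrary sets of formulas, and quantification over fewer than $\lambda$ variables at once. We use the back-and-forth criterion \cite[Ch.~5]{Dic}: two structures satisfy the same $\mathcal{L}_{\infty\lambda}$-sentences if there is a nonempty family of partial isomorphisms between them in which every member can be extended so that its domain, or its range, includes any given small set.

\begin{lemma}[The sizes are invisible]\label{l:back-forth}
For any two triples $\Omega$ and $\Omega'$ of sets of cardinality at least $\lambda$, the semilattices $\K(\Omega)$ and $\K(\Omega')$ satisfy the same $\mathcal{L}_{\infty\lambda}$-sentences.
\end{lemma}

\begin{proof}
We mark with a prime the objects built from $\Omega'$. Consider the bijections $g \colon S \to S'$ between small sets that map $S \cap \Omega_i$ onto $S' \cap \Omega_i'$ for each $i$. Each one induces a bijection $Z_S \to Z'_{S'}$, and hence an isomorphism $\K_S \to \K'_{S'}$ by Lemma~\ref{l:union}.

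If $g_1 \colon S_1 \to S_1'$ extends $g$, its isomorphism extends that of $g$. Indeed, in terms of power sets the inclusion $\K_S \subseteq \K_{S_1}$ is $T \mapsto R_S^{-1}[T] \cap Z_{S_1}$, and $g_1$ carries the restriction of $R_S$ to $Z_{S_1}$ to the restriction of $R'_{S'}$ to $Z'_{S_1'}$.

By regularity, any small subset of $\K(\Omega)$ lies in $\K_{S_1}$ for some small $S_1 \supseteq S$. Since each $\Omega_i'$ has at least $\lambda$ elements, $g$ extends to $S_1$. The other direction is symmetric.
\end{proof}

\begin{theorem}[No infinitary axioms]\label{t:no-axioms}
Let $\mathcal{C}$ be a class of C*-algebras containing the unital $2$-subhomogeneous ones, for example all C*-algebras, the nuclear ones, or those of type~I. There is no cardinal $\mu$ and class $\Sigma$ of $\mathcal{L}_{\infty\mu}$-sentences such that a distributive semilattice $\K$ satisfies $\Sigma$ if and only if $\Idl(\K) \cong \Id(A)$ for some $A \in \mathcal{C}$.
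\end{theorem}

\begin{proof}
Suppose that there are such $\mu$ and $\Sigma$, and take an infinite regular $\lambda \geq \mu$. Let $\Omega$ have cardinalities $(\lambda,\lambda,\lambda)$ and $\Omega'$ have cardinalities $(\lambda,\lambda^+,\lambda^{++})$. Then $\K(\Omega)$ satisfies $\Sigma$ by Proposition~\ref{p:twin}, and $\K(\Omega')$ does not by Proposition~\ref{p:obstruction}. This contradicts Lemma~\ref{l:back-forth}.
\end{proof}

\section{\texorpdfstring{At most $\aleph_1$ compact elements $\Rightarrow$ realizable}{At most aleph-1 compact elements: realizable}}

In this section we show that the cardinal in Theorem~\ref{t:main} cannot be lowered. AF algebras are not enough for this, by \cite{Weh04}. We use two known results, in which $\mathcal{O}_2$ is the Cuntz algebra and $\mathbb{K}$ the algebra of compact operators on $\ell^2$.
\begin{enumerate}[label=(K\arabic*), ref=K\arabic*]
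\item\label{i:BE} For every countable distributive semilattice $\K$ there is a separable AF algebra $B$ with $\Id(B) \cong \Idl(\K)$ (\cite{BE}; see also \cite{GoW}).
\item\label{i:Gabe} Let $A$ and $B$ be separable nuclear C*-algebras, and set $B' \coloneqq B \otimes \mathcal{O}_2 \otimes \mathbb{K}$, so that $\Id(B') \cong \Id(B)$. Every map $\Id(A) \to \Id(B')$ that preserves all joins and $\ll$ has the form $I \mapsto \overline{B' \varphi(I) B'}$ for some $*$-homomorphism $\varphi \colon A \to B'$ \cite[Thm.~A]{Gab}.
\end{enumerate}

\begin{theorem}[$\aleph_2$ is optimal for algebraic lattices]\label{t:aleph1}
Every distributive algebraic lattice with at most $\aleph_1$ compact elements is the ideal lattice of a nuclear C*-algebra.
\end{theorem}

\begin{proof}
Write the lattice as $\Idl(\K)$. Closing under joins and under witnesses of distributivity shows that each countable subset of $\K$ lies in a countable distributive subsemilattice. So there is a chain $(\K_\alpha)_{\alpha \leq \omega_1}$ of distributive subsemilattices, with unions at limit ordinals, such that $\K_{\omega_1} = \K$ and $\K_\alpha$ is countable for $\alpha < \omega_1$.

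We construct a chain of nuclear C*-algebras $A_\alpha$, separable for $\alpha < \omega_1$, and isomorphisms $\theta_\alpha \colon \Id(A_\alpha) \to \Idl(\K_\alpha)$ such that
\begin{equation}\label{eq:chain}
\theta_\alpha(J \cap A_\alpha) = \theta_\beta(J) \cap \K_\alpha \qquad \text{for } \alpha \leq \beta \text{ and } J \in \Id(A_\beta).
\end{equation}
The pair $(A_0, \theta_0)$ is given by \eqref{i:BE}.

\emph{Successor step.} Take $B$ for $\K_{\alpha+1}$ as in \eqref{i:BE}, and set $A_{\alpha+1} \coloneqq B \otimes \mathcal{O}_2 \otimes \mathbb{K}$. The map $\Idl(\K_\alpha) \to \Idl(\K_{\alpha+1})$ sending an ideal to its downward closure has right adjoint $\J \mapsto \J \cap \K_\alpha$, and it preserves principal ideals. Hence it preserves joins and $\ll$. By \eqref{i:Gabe}, it is induced by some $\varphi \colon A_\alpha \to A_{\alpha+1}$. Passing to right adjoints gives $\theta_\alpha(\varphi^{-1}[J]) = \theta_{\alpha+1}(J) \cap \K_\alpha$. The case $J = 0$ shows that $\varphi$ is injective, and we regard it as an inclusion.

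\emph{Limit step.} For a limit ordinal $\delta \leq \omega_1$, let $A_\delta$ be the completion of $\bigcup_{\alpha < \delta} A_\alpha$, which is nuclear. An ideal $J$ of $A_\delta$ is the closure of the union of the ideals $J \cap A_\alpha$. Conversely, let $J_\alpha \in \Id(A_\alpha)$ satisfy $J_\beta \cap A_\alpha = J_\alpha$ for $\alpha \leq \beta < \delta$. The maps $A_\alpha/J_\alpha \to A_\beta/J_\beta$ are isometric, and so the closure of $\bigcup_\alpha J_\alpha$ meets each $A_\alpha$ in $J_\alpha$. Thus the ideals of $A_\delta$ correspond to such compatible families. By \eqref{eq:chain}, these correspond to the ideals of $\K_\delta = \bigcup_{\alpha<\delta} \K_\alpha$, and this defines $\theta_\delta$.

The algebra $A_{\omega_1}$ is as required.
\end{proof}

\begin{corollary}[Realizable $\Leftrightarrow$ continuum hypothesis]\label{c:CH}
Let $\lambda = \aleph_0$, and let $\Omega$ consist of three disjoint copies of $\mathbb{R}$. The lattice $\Idl(\K(\Omega))$ is realizable if and only if $2^{\aleph_0} = \aleph_1$.
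\end{corollary}

\begin{proof}
We have $|\K(\Omega)| = 2^{\aleph_0}$. If this is $\aleph_1$, apply Theorem~\ref{t:aleph1}. Otherwise, apply Proposition~\ref{p:obstruction}.
\end{proof}

\section{\texorpdfstring{Self-dual classes $\Rightarrow$ realizable}{Self-dual classes: realizable}}

We turn to stably compact spaces and continuous domains, where size plays no role. A prime ideal of a nonseparable C*-algebra need not be primitive \cite{Wea}, so realizing a space as $\Prim(A)$ asks for more than realizing its topology. The following notion takes care of both.

\begin{definition}[Dynamical cover]
Let $P$ be a locally compact Hausdorff space, and let $M$ be a set of continuous maps $m \colon \dom(m) \to P$ whose domains are open subsets of $P$. An open set $W \subseteq P$ is \emph{invariant} if $m^{-1}[W] \subseteq W$ for all $m \in M$.

A \emph{dynamical cover} of a space $X$ is such a pair $(P, M)$ with a continuous surjection $\pi \colon P \to X$ for which the invariant open sets are exactly the sets $\pi^{-1}[U]$ with $U \in \Op(X)$.
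\end{definition}

\begin{proposition}[Dynamical cover $\Rightarrow$ primitive ideal space]\label{p:cover}
A sober space with a dynamical cover is homeomorphic to $\Prim(A)$ for some nuclear C*-algebra $A$.
\end{proposition}

The proof uses standard properties of Toeplitz--Pimsner algebras and is given in Appendix~\ref{s:toeplitz}.

\subsection{Stably locally compact spaces}

A space is \emph{stably locally compact} if it is locally compact and sober and its compact saturated sets are closed under binary intersections. It is \emph{stably compact} if it is also compact.

Let $X$ be stably compact. Its open sets and the complements of its compact saturated sets together generate a compact Hausdorff topology, the \emph{patch topology}. The specialization order is closed for this topology, and the open sets of $X$ are the patch-open upsets \cite[Sec.~VI-6]{GHK}.

\begin{notation}[$Y$, $\E$]
We write $Y$ for $X$ with the patch topology, and $\E$ for the set of continuous order-preserving functions $e \colon Y \to [0,1]$.
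\end{notation}

These are the functions that respect both sorts: each set $\{e > t\}$ is open in $X$, and each set $\{e \geq t\}$ is compact saturated. By Nachbin's version of Urysohn's lemma \cite[Ch.~I]{Nac}, the sets $\{e > 0\}$ with $e \in \E$ form a base of $X$. In particular, $\E$ separates points.

We cover $X$ by a space of nets that approach a point from below. An extra coordinate $t$ lets us make inequalities strict by an arbitrarily small perturbation.

\begin{theorem}[Stably locally compact $\Rightarrow$ primitive ideal space]\label{t:stably}
Every stably locally compact space is homeomorphic to the primitive ideal space of a nuclear C*-algebra.
\end{theorem}

\begin{proof}
Adding a point whose only neighborhood is the whole space embeds a stably locally compact space as an open subspace of a stably compact one. Open subspaces of $\Prim(A)$ are the primitive ideal spaces of the ideals of $A$, and nuclearity passes to ideals. So, by Proposition~\ref{p:cover}, it is enough to find a dynamical cover of a nonempty stably compact space $X$.

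\emph{The space $P$.} Let $\F$ be the set of functions on $Y \times [0,1]$ of the form
\[
f(y,t) = t^a e(y) \qquad (a > 0,\ e \in \E).
\]
It is infinite and contains $\tau(y,t) \coloneqq t$. Let $\Lambda$ be the directed set of finite subsets of $\F$, and set
\[
Q \coloneqq \bigl\{ p \in (Y \times [0,1])^\Lambda \bigm| f(p_F) \leq f(p_G) \text{ whenever } f \in F \subseteq G \bigr\}.
\]
This is a closed subset of the product, and hence a compact Hausdorff space. For $f \in \F$, the function
\[
f^*(p) \coloneqq \sup_{F \ni f} f(p_F) = \lim_{F \in \Lambda} f(p_F)
\]
is lower semicontinuous on $Q$. Hence $P \coloneqq \{p \in Q \mid \tau^*(p) > 0\}$ is open in $Q$, and so it is locally compact Hausdorff.

\emph{The map $\pi$.} Let $p \in P$, and write $p_F = (y_F, t_F)$. The net $(t_F)$ converges to $\tau^*(p) > 0$, and $(t_F e(y_F))$ converges for every $e \in \E$. So $(e(y_F))$ converges for every $e \in \E$. Since $Y$ is compact and $\E$ separates points, $(y_F)$ converges in $Y$. We call its limit $\pi(p)$. Then
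\begin{equation}\label{eq:limit}
f^*(p) = f(\pi(p), \tau^*(p)) \qquad \text{for all } f \in \F.
\end{equation}
In particular, $\pi^{-1}[\{e > 0\}] = \{p \in P \mid (\tau e)^*(p) > 0\}$ is open, and so $\pi \colon P \to X$ is continuous. Let $\iota \colon Y \to P$ send $y$ to the constant net with value $(y,1)$. It is continuous and $\pi(\iota(y)) = y$, so $\pi$ is surjective.

\emph{The set $M$.} We use maps of two kinds. First, let $\sigma(y,t) \coloneqq (y, \sqrt{t})$. The assignment $f \mapsto f \circ \sigma$ is a bijection of $\F$, and so induces an order-automorphism $F \mapsto F\sigma$ of $\Lambda$. The formula
\[
s(p)_F \coloneqq \sigma(p_{F\sigma})
\]
defines a continuous map $s \colon P \to P$ with $\pi(s(p)) = \pi(p)$ and $\tau^*(s(p)) = \sqrt{\tau^*(p)}$. (The inequalities defining $Q$ hold for $s(p)$ because $f(s(p)_F) = (f \circ \sigma)(p_{F\sigma})$.)

Second, for $q \in Q$ and $F \subseteq G$ in $\Lambda$, we define $m = m_{q,F,G}$ on the open set
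\[
\dom(m) \coloneqq \{p \in P \mid f(p_G) > f(q_F) \text{ for all } f \in F \text{ with } f(q_F) > 0\}
\]
by
\[
m(p)_H \coloneqq
\begin{cases}
q_H & \text{if } H \subseteq F,\\
p_{H \cup G} & \text{otherwise.}
\end{cases}
\]
To see that $m(p) \in Q$, let $f \in H \subseteq H'$. The only case that is not immediate is $H \subseteq F$ and $H' \nsubseteq F$, and there
\[
f(q_H) \leq f(q_F) \leq f(p_G) \leq f(p_{H' \cup G}).
\]
The nets $m(p)$ and $p$ eventually agree, so $m(p) \in P$ and $\pi(m(p)) = \pi(p)$. Each coordinate of $m$ is continuous, and hence so is $m$.

Let $M$ consist of $s$ and all the maps $m_{q,F,G}$. Since they preserve $\pi$, each set $\pi^{-1}[U]$ with $U \in \Op(X)$ is invariant.

\emph{There are no other invariant open sets.} Let $W \subseteq P$ be open and invariant. We claim that
\begin{equation}\label{eq:claim}
q \in W,\ p \in P \text{ and } \pi(q) \leq \pi(p) \quad \Longrightarrow \quad p \in W.
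\end{equation}
For $0 < c < 1$, let $q^c$ be obtained from $q$ by multiplying the second component of each $q_F$ by $c$. Each $f \in \F$ is homogeneous in $t$, and so $q^c \in P$. Since $q^c \to q$ as $c \to 1$, we can fix $c$ with $q^c \in W$. By the definition of the product topology, there is $F \in \Lambda$ such that $W$ contains every element of $P$ that agrees with $q^c$ at all $H \subseteq F$.

Choose $n$ such that $p' \coloneqq s^n(p)$ satisfies $\tau^*(p') > c$. For $f \in F$ with $f(q^c_F) > 0$, by \eqref{eq:limit},
\[
0 < f(q^c_F) \leq f(\pi(q), c\,\tau^*(q)) \leq f(\pi(p), c) < f(\pi(p), \tau^*(p')) = f^*(p').
\]
The last inequality is strict because $f$ is strictly increasing in $t$ wherever it is positive. Hence $p' \in \dom(m_{q^c,F,G})$ for a large enough $G \supseteq F$. By the choice of $F$, we have $m_{q^c,F,G}(p') \in W$. Invariance gives $p' \in W$, and then $p \in W$. This proves \eqref{eq:claim}.

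By \eqref{eq:claim}, $U \coloneqq \pi[W]$ is an upset and $W = \pi^{-1}[U]$. Moreover, $U = \iota^{-1}[W]$ is patch-open. Therefore $U$ is open in $X$.
\end{proof}

\subsection{Continuous domains}

A \emph{continuous domain} is a dcpo in which every element is the directed join of the elements way below it. In a continuous domain the relation $\ll$ interpolates, the sets $\{y \mid x \ll y\}$ are Scott-open, and the Scott topology is sober \cite[Secs.~I-1 and~II-1]{GHK}. The intersection of two compact saturated sets need not be compact, so Theorem~\ref{t:stably} does not apply.

\begin{theorem}[Continuous domain $\Rightarrow$ primitive ideal space]\label{t:domains}
Every continuous domain, with its Scott topology, is homeomorphic to the primitive ideal space of a nuclear C*-algebra.
\end{theorem}

\begin{proof}
We find a dynamical cover of a continuous domain $D$. Fix $x \in D$, and let $I_x$ be the directed set of elements way below $x$. By recursion on the size of a finite set $F \subseteq I_x$, choose an upper bound $l_F \in I_x$ of $F \cup \{u_G \mid G \subsetneq F\}$, and then $u_F$ with $l_F \ll u_F \ll x$. By repeated interpolation, choose elements $h(F,r)$, for rational $r \in (0,1)$, with
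\[
l_F \ll h(F,r) \ll h(F,r') \ll u_F \qquad \text{for } r < r'.
\]
Then $h$ is order-preserving in both arguments. Let $P_x \coloneqq 2^{I_x} \times (0,1]$, where the power set $2^{I_x}$ has the product topology, and define $\pi$ on $P_x$ by the directed join
\[
\pi(T,t) \coloneqq \bigvee \{h(F,r) \mid F \subseteq T \text{ finite},\ r < t\}.
\]
If $\pi(T,t)$ lies in a Scott-open set $U$, so does one of these elements $h(F,r)$. Then $\pi$ maps the neighborhood $\{(T',t') \mid F \subseteq T',\ r < t'\}$ into $U$. So $\pi$ is continuous. Moreover, $\pi(I_x, 1) = x$.

Let $P$ be the topological sum of the spaces $P_x$, and $\pi \colon P \to D$ the resulting continuous surjection. We observe that
\begin{equation}\label{eq:below}
\text{every neighborhood of a point $p \in P$ contains a point $q$ with $\pi(q) \ll \pi(p)$.}
\end{equation}
Indeed, a neighborhood of $p = (T,t)$ contains some $q = (F,r)$ with $F \subseteq T$ finite and $r < t$ rational. For a rational $r' \in (r,t)$, we have $\pi(q) \leq h(F,r) \ll h(F,r') \leq \pi(p)$.

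For $q \in P$, let $m_q$ be the constant map with value $q$ on the open set $\{p \in P \mid \pi(q) \ll \pi(p)\}$. Let $M$ be the set of these maps. The preimage under $\pi$ of a Scott-open set is invariant, because Scott-open sets are upsets. Conversely, if $W$ is open and invariant, then
\[
W = \pi^{-1}\bigl[\{y \in D \mid \pi(q) \ll y \text{ for some } q \in W\}\bigr],
\]
where $\supseteq$ holds by invariance and $\subseteq$ by \eqref{eq:below}. The set in brackets is Scott-open. So we have a dynamical cover, and Proposition~\ref{p:cover} applies.
\end{proof}

\appendix

\section{The C*-algebra of a dynamical cover}\label{s:toeplitz}

Here we prove Proposition~\ref{p:cover}. The construction is a variant of the one in \cite{HK}, and it can also be seen as a case of Katsura's topological graph algebras \cite{Kat06}.

Let $E$ be a right Hilbert module over a C*-algebra $B$, with a left action of $B$ by adjointable operators. A \emph{Toeplitz representation} of $E$ in a C*-algebra is a linear map $\psi$ on $E$ together with a $*$-homomorphism $\phi$ on $B$ such that
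\[
\psi(\xi b) = \psi(\xi)\phi(b), \qquad \psi(b \cdot \xi) = \phi(b)\psi(\xi), \qquad \psi(\xi)^*\psi(\eta) = \phi(\langle \xi, \eta\rangle).
\]
We use the following facts.
\begin{enumerate}[label=(T\arabic*), ref=T\arabic*]
\item\label{i:universal} There is a C*-algebra $\T_E$ generated by a universal Toeplitz representation, and $B$ embeds in it \cite[Prop.~1.3]{FR}.
\item\label{i:nuclear} If $B$ is nuclear, so is $\T_E$ \cite[Thm.~7.2]{Kat04}.
\item\label{i:faithful} Let $E = \bigoplus_j E_j$ be a direct sum of bimodules, and $(\psi,\phi)$ a Toeplitz representation on a Hilbert space $H$. Suppose that, for every finite set $F$ of indices, $B$ acts faithfully on the orthogonal complement of $H_F \coloneqq \overline{\mathrm{span}} \bigcup_{j \in F} \psi(E_j)H$. Then the induced representation of $\T_E$ is faithful \cite[Thm.~3.1]{FR}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{p:cover}]
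Let $(P, M, \pi)$ be a dynamical cover of a sober space $X$, and set $B \coloneqq C_0(P)$. For $j = (m,n) \in M \times \N$, let $E_j$ be the ideal $C_0(\dom(m))$ of $B$, with inner product $\langle \xi, \eta \rangle = \bar\xi \eta$ and left action $b \cdot \xi \coloneqq (b \circ m)\xi$. Set $E \coloneqq \bigoplus_j E_j$ and $A \coloneqq \T_E$. By \eqref{i:nuclear}, $A$ is nuclear.

\emph{Ideals correspond to invariant open sets.} For an ideal $J$ of $A$, write $J \cap B = C_0(W_J)$ with $W_J$ open. For $b \in C_0(W_J)$ and $\xi \in E_{(m,n)}$, the function $(b \circ m)|\xi|^2 = \psi(\xi)^* b \psi(\xi)$ belongs to $J \cap B$. Hence $W_J$ is invariant.

Conversely, let $W$ be open and invariant. Each $m \in M$ restricts to a partial map of $P' \coloneqq P \setminus W$ into itself. Let $B'$ and $E'$ be built from $P'$ and these restrictions, with the same index set. Restriction of functions gives maps $B \to B'$ and $E \to E'$ that preserve all the operations and have dense range. By \eqref{i:universal}, they induce a surjection $\chi_W \colon A \to \T_{E'}$ whose kernel meets $B$ in $C_0(W)$.

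We show that $\ker \chi_W$ is the only ideal $J$ with $W_J = W$. For such a $J$ and for $\xi \in E$, the number $\norm{\psi(\xi) + J}^2$ is the norm of the restriction of $\langle \xi, \xi \rangle$ to $P'$. So the representation of $E$ in $A/J$ descends to a Toeplitz representation $(\psi',\phi')$ of $E'$, with $\phi'$ injective and $\psi'$ isometric. It induces a map $\T_{E'} \to A/J$ whose composite with $\chi_W$ is the quotient map. It remains to see that this map is injective.

Represent $A/J$ faithfully on a Hilbert space $H$. Let $F \subseteq M \times \N$ be finite, and let $b \in B'$ act as zero on $H_F^\perp$. Given $m \in M$, choose $n$ with $(m,n) \notin F$. For $\xi \in E'_{(m,n)}$, the range of $\psi'(\xi)$ is orthogonal to $H_F$. Hence $\psi'(b \cdot \xi) = \phi'(b)\psi'(\xi) = 0$, and so $b \cdot \xi = 0$. The left action on $E'_{(m,n)}$ does not depend on $n$, and therefore $b \cdot E' = 0$. Thus $b$ also acts as zero on $H_F$, and so $b = 0$. By \eqref{i:faithful}, $\T_{E'} \to A/J$ is injective.

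So $J \mapsto W_J$ is a bijection onto the invariant open sets. It preserves binary intersections, and hence is an order-isomorphism. Since $\pi$ is surjective, we obtain $\Id(A) \cong \Op(X)$. Since $X$ is sober, the space of prime ideals of $A$ is homeomorphic to $X$, and the prime ideal $J_x$ of a point $x$ is determined by $W_{J_x} = \pi^{-1}[X \setminus \overline{\{x\}}]$.

\emph{Every prime ideal is primitive.} Given $x \in X$, choose $p \in P$ with $\pi(p) = x$. Consider the finite words $w = j_k \cdots j_1$ in $M \times \N$ for which the corresponding composite of partial maps is defined at $p$, and write $w(p)$ for its value there. On the Hilbert space $H$ with orthonormal basis $(\delta_w)$, the formulas
\[
\phi(b)\delta_w \coloneqq b(w(p))\,\delta_w, \qquad \psi(\xi)\delta_w \coloneqq \sum_j \xi_j(w(p))\,\delta_{jw}
\]
define a Toeplitz representation of $E$. Here the sum is over those $j$ for which $jw$ is defined at $p$.

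The vector $\delta_\varnothing$ of the empty word is cyclic, and $\psi(E)H$ spans a dense subspace of $\delta_\varnothing^\perp$. So the commutant of the representation, being self-adjoint, preserves $\mathbb{C}\delta_\varnothing$. By cyclicity it consists of scalars. Hence the representation is irreducible.

Let $J$ be its kernel. Then $W_J$ is the complement of the closure of the set of all points $w(p)$. An invariant open set that misses $p$ misses all these points. So $W_J$ is the largest invariant open set that misses $p$, which is $\pi^{-1}[X \setminus \overline{\{x\}}]$. Thus $J_x = J$ is primitive. Since primitive ideals are prime, $\Prim(A)$ is homeomorphic to $X$.
\end{proof}

\end{document}
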